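# Exact interference of 8–0 pairs on hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum the interference of all "8"-like closed geodesics with their "0"-like partners on a closed hyperbolic manifold of any dimension. No small-angle approximation or statistical hypothesis is used. The joint distribution of the two lengths has an explicit logarithmic density, with exponentially small error. The Fourier transform of this density is proportional to the reciprocal Plancherel density. The pairs therefore give the $\tau^2$ term of the random matrix form factor at every energy, not only semiclassically, in all three Dyson classes.

## I. Introduction

How much do self-touching trajectories contribute to spectral statistics? A closed trajectory made of two loops has a partner that runs through one loop backwards. Miller [1] found the action difference $pY\Theta/2$ of such an 8–0 pair and built an interference kernel from it. He left open the counting of the pairs, and with it the $\tau^2$ term of the form factor. Sieber and Richter [2] obtained this term by a semiclassical argument. Here we prove an exact form of it in constant negative curvature. The literature is discussed in Sec. V.

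Let $X=\Gamma\backslash\mathbb H^{n+1}$, $n\ge1$, be a closed oriented hyperbolic manifold of volume $V$. Let $\chi$ be an irreducible unitary representation of $\Gamma$ of dimension $N$; a spinless particle has $\chi=1$. Put $\nu=1$, $-1$ or $0$ according as $\chi$ preserves a nonzero symmetric bilinear form, an antisymmetric one, or neither.

Write the eigenvalues of the Laplacian twisted by $\chi$ as $n^2/4+k_j^2$. For even $g\in C_c^\infty(\mathbb R)$ and $\hat g(k)=\int g(\ell)e^{ik\ell}d\ell$, the Selberg trace formula [3] is

$$\sum_j\hat g(k_j)=\int_0^\infty \hat g(k)\frac{T_H(k)}{2\pi}dk+\sum_{[\gamma]\ne1}a_\gamma\, g(\ell_\gamma),\qquad a_\gamma=\frac{\ell^0_\gamma\operatorname{tr}\chi(\gamma)}{D_\gamma}. \tag{1}$$

Here $[\gamma]$ is a conjugacy class, $\ell_\gamma$ is its length, and $\ell_\gamma^0$ is its primitive length. Further, $D_\gamma=e^{-n\ell_\gamma/2}|\det(e^{\ell_\gamma}m_\gamma-1)|$, where $m_\gamma\in SO(n)$ is the holonomy. The Heisenberg time is given by the Plancherel density,

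$$T_H(k)=NV\frac{|S^n|}{(2\pi)^n}\left|\frac{\Gamma(n/2+ik)}{\Gamma(ik)}\right|^2. \tag{2}$$

It equals $NVk\tanh\pi k$ for surfaces and $NVk^2/\pi$ for three-manifolds.

Two loops $A,B\in\Gamma$ give the trajectory $AB$ and its partner $AB^{-1}$ [4]. We keep **all** classes $[A,B]$ of pairs under simultaneous conjugation, and write $\ell=\ell_{AB}$ and $\ell'=\ell_{AB^{-1}}$. Define

$$W(\ell,\ell')=\big\langle\log|e^{\ell/2}\omega-e^{\ell'/2}\omega'|\big\rangle ,$$

the average over independent uniform unit vectors $\omega,\omega'\in\mathbb R^n$. For surfaces $W=\frac12\log|e^\ell-e^{\ell'}|$, and for three-manifolds $W=\frac12\max(\ell,\ell')$.

Put $U=(\chi\otimes\chi)\oplus(\chi\otimes\bar\chi)$. Constants below depend only on $n$, $N$ and positive lower bounds for two quantities: the length of the shortest closed geodesic, and the first nonzero eigenvalue of the Laplacian twisted by $U$. For a single $X$ and $\chi$ this is no assumption.

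**Theorem 1.** There are $c,\delta,T_0>0$ and a number $C_\chi=O(V)$ with the following property. Let $T\ge T_0$, let $F$ be a Lipschitz function supported in $[T,(1+c)T]^2$, and put $\|F\|=\sup|F|+\operatorname{Lip}F$. Then

$$\sum_{\substack{[A,B]\\A,B\ne1}}a_{AB}\,\overline{a_{AB^{-1}}}\,F(\ell,\ell')=\frac{\beta}{NV}\iint \ell\ell'F\,(\nu W+C_\chi)\,d\ell\,d\ell'+O(Ve^{-\delta T}\|F\|), \tag{3}$$

where $\beta=2^n|S^{n-1}|^2/|S^n|$.

This is the first conclusion: *apart from an additive constant, the density of partner lengths depends only on the dimension, the volume and the symmetry class.*

Now fix a real $\phi_0\in C_c^\infty(0,1)$ with $\int\phi_0^2=1$, and take the time window $\phi(\ell)=L^{-1/2}\phi_0((\ell-T)/L)$. The form factor is $T_H^{-1}|\sum a_\gamma\phi(\ell_\gamma)e^{ik\ell_\gamma}|^2$. The contribution of our pairs is

$$K_1+K_2=\frac1{T_H}\sum_{[A,B]}a_{AB}\,\overline{a_{AB^{-1}}}\,\phi(\ell)\phi(\ell')e^{ik(\ell-\ell')}.$$

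The part $K_1$ consists of the terms with $A=1$ or $B=1$, and is exactly Berry's diagonal sum [5]. The rest, $K_2$, is the interference term.

**Theorem 2.** Fix $k_0,\epsilon>0$. For $k\ge k_0$, $T\ge T_0$ and $(T+V)^\epsilon\le L\le cT$,

$$K_1=\frac1{T_H}\Big[(1+\nu^2)\int\ell\,\phi^2d\ell+O(Ve^{-\delta T})\Big],$$

$$K_2=-\frac{2}{T_H(k)^2}\int\ell^2\phi^2d\ell\;\Big[\nu+O\big((kL)^{-2}+V^2k^{n+1}e^{-\delta T}\big)\Big]. \tag{4}$$

The implied constants may also depend on $k_0$, $\epsilon$ and $\phi_0$. In particular, fix $\tau>0$ and take $T=\tau T_H$ and $L=\sqrt T$. Then

$$K_1+K_2\longrightarrow(1+\nu^2)\tau-2\nu\tau^2\qquad\text{as }T_H\to\infty. \tag{5}$$

For $\nu=1,0,-1$, the limit is the expansion to second order of the orthogonal, unitary and symplectic form factor, with Kramers doublets counted twice. The limit may be taken by sending $k\to\infty$ on one manifold. It may also be taken by sending $V\to\infty$ at fixed $k$, with the two lower bounds above held fixed. This is the second conclusion: *the $\tau^2$ term of the 8–0 pairs needs no semiclassical limit.*

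Section II constructs coordinates for the pairs, Sec. III counts them, and Sec. IV computes the form factor.

## II. Construction of partner trajectories

Let $G$ be the group of orientation-preserving isometries of the upper half-space, and let $o=(0,1)$. An element $B\in G$ that does not fix $\infty$ acts on the boundary by

$$B(x)=\xi+r\,m\frac{x-\eta}{|x-\eta|^2}, \tag{6}$$

with unique $\xi,\eta\in\mathbb R^n$, $r>0$ and $m\in O(n)$, $\det m=-1$. The inverse has parameters $(\eta,\xi,r,m^{-1})$.

In the Lorentz model, with quadratic form $|x|^2-pq$, we have $B=E_\xi JE_{-\eta}$, where

$$E_\xi(p,x,q)=(p,\;x+p\xi,\;q+2\xi\cdot x+p|\xi|^2),\qquad J(p,x,q)=(q/r,\;mx,\;rp).$$

Thus $1/r$, $\xi/r$ and $-2\eta/r$ are matrix entries of $B$. Also $\|B\|\asymp e^{d(o,Bo)}$.

The trace of $B$ equals that of $E_{\xi-\eta}J$, which is $|\xi-\eta|^2/r+\operatorname{tr}m$. The eigenvalues of $B$ are $e^{\pm\ell_B}$ and $n$ numbers of modulus one. Hence

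$$\big|\,e^{\ell_B}-|\xi-\eta|^2/r\,\big|\le2n+1. \tag{7}$$

Normalize Haar measure so that it projects to hyperbolic volume. Then $\Gamma\backslash G$ has volume $V$, and

$$dB=c_n\,r^{-n}\,d\xi\,d\eta\,\frac{dr}{r}\,dm,\qquad c_n=2^n/|S^n|, \tag{8}$$

where $dm$ is the invariant probability measure. Indeed, this expression is invariant under similarities acting on the left and on the right, and these together act transitively on the maps (6). The point $Bo$ has height $r/(1+|\eta|^2)$, so the normalization requires $c_n\int(1+|\eta|^2)^{-n}d\eta=1$.

Fix $A\ne1$ in $\Gamma$ and put $t=\ell_A$. Conjugate $\Gamma$ so that $A(x)=\Lambda x$ with $\Lambda=e^tm_A$. The stabilizer of $\infty$ in $\Gamma$ is the centralizer of $A$. It is generated by a primitive element $A_0$ of length $\ell_A^0$. For $B\in G$ not fixing $\infty$, define

$$u=\frac{\Lambda\xi-\eta}{\sqrt{e^tr}},\qquad v=\frac{\Lambda\eta-\xi}{\sqrt{e^tr}}.$$

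**Lemma 1.**

(a) $e^{\ell}=|u|^2+O(1)$ and $e^{\ell'}=|v|^2+O(1)$.

(b) If $\ell_B\ge t$, then $|u-v|\ge e^t-2n-2$. If $\ell_B\le t$, then $|u-v|\le e^t+2n+2$.

(c) $dB=c_nD_{A^2}^{-1}\,du\,dv\,(dr/r)\,dm$.

(d) Conjugation by the dilation $e^s$ multiplies $r$ by $e^{2s}$ and fixes $u,v$. Conjugation by $A_0$ multiplies $r$ by $e^{2\ell_A^0}$ and applies one rotation to both $u$ and $v$.

*Proof.* The first three parameters of $AB$ are $(\Lambda\xi,\eta,e^tr)$, and those of $AB^{-1}$ are $(\Lambda\eta,\xi,e^tr)$. So (a) follows from (7). Next,

$$u\mp v=\frac{(\Lambda\pm1)(\xi\mp\eta)}{\sqrt{e^tr}}. \tag{9}$$

The singular values of $\Lambda\pm1$ lie between $e^t-1$ and $e^t+1$. With (7) this gives (b). Equation (9) also gives

$$du\,dv=(e^tr)^{-n}|\det(\Lambda^2-1)|\,d\xi\,d\eta=r^{-n}D_{A^2}\,d\xi\,d\eta,$$

which is (c). Part (d) is read off from (6). ∎

These coordinates display the action difference $\Delta S=\hbar k(\ell-\ell')$ at any angle. When all four lengths are large, (7) and (9) give $|u-v|^2\simeq e^{\ell_A+\ell_B}$. Let $\theta$ be the angle between $u$ and $v$, and define the length $t_c$ of the correlated part by $2t_c=\frac12(\ell+\ell')-\ell_A-\ell_B$. Then

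$$4\sinh^2\frac{\ell-\ell'}4+4\sin^2\frac\theta2\simeq e^{-2t_c}.$$

This contains the exponential bound on $\Delta S$ found in [1]. The proofs below use only the exact statements of Lemma 1.

## III. Counting of 8–0 pairs

Let $U'$ be a subrepresentation of $U$, for example the trivial one, and let $\Pi$ be the projection onto its invariant vectors.

### A. Two standard estimates

The first estimate is lattice point counting by mixing [6].

**Lemma 2.** Let $R\ge1$, and let $\Phi$ be a function on $G$ supported in $\{d(o,Bo)\le R\}$. Suppose that $|\Phi|\le M$, and that $|\Phi(hBh')-\Phi(B)|\le M\varepsilon$ whenever $h,h'$ lie within a small distance $\varepsilon$ of the identity. Then, uniformly over all conjugates of $\Gamma$,

$$\sum_{B\in\Gamma}\Phi(B)U'(B)=\frac{\Pi}{V}\int_G\Phi\,dB+O\big(Me^{(n-\delta_1)R}\big)$$

for some $\delta_1\in(0,1)$.

*Proof.* Consider right translation on $L^2(\Gamma\backslash G,U')$. By the spectral gap, its part orthogonal to the invariant vectors is isolated from the trivial representation. The decay theorem for matrix coefficients [7] then gives

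$$|\langle h\Psi,\Psi'\rangle|\le Ce^{-\alpha d(o,ho)}\|\Psi\|_{H^p}\|\Psi'\|_{H^p}$$

for smooth vectors in that part. The constants $C$, $p$ and $\alpha\in(0,n)$ depend only on $n$ and the gap.

Let $\zeta\ge0$ be a smooth symmetric bump of integral one, supported within $\varepsilon$ of the identity. For a unit vector $e$, put $\Psi_e(x)=\sum_B\zeta(B^{-1}x)U'(B)e$. Its Sobolev norm is bounded by a fixed power of $1/\varepsilon$, and its invariant part is $\Pi e/V$. Unfolding gives

$$\int\Phi(h)\langle h\Psi_e,\Psi_{e'}\rangle dh=\sum_B\langle U'(B)e,e'\rangle\iint\zeta(x)\zeta(y)\Phi(x^{-1}By)\,dx\,dy .$$

The left side is $V^{-1}\langle\Pi e,e'\rangle\int\Phi+O(M\varepsilon^{-p'}e^{(n-\alpha)R})$ for some $p'$. By packing, the right side has $O(e^{nR})$ relevant terms. Replacing each double integral by $\Phi(B)$ therefore costs $O(M\varepsilon e^{nR})$. Take $\varepsilon$ proportional to $e^{-\alpha R/(p'+1)}$. ∎

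The second estimate is a prime geodesic theorem.

**Lemma 3.** For some $\delta_2\in(0,1)$ and all $y\ge0$,

$$\sum_{0<\ell_\gamma\le y}\frac{\ell_\gamma^0\operatorname{tr}U'(\gamma)}{D_\gamma}=\frac2n\operatorname{tr}\Pi\;e^{ny/2}+O\big(Ve^{(n/2-\delta_2)y}\big). \tag{10}$$

Moreover, there is $C'=O(V)$ such that for all real $y$,

$$S(y):=\sum_{0<\ell_A\le y}\frac{\ell_A^0\operatorname{tr}\chi(A^2)}{D_{A^2}}=\nu y+C'+O(Ve^{-\delta_2y}). \tag{11}$$

Both sums run over conjugacy classes.

*Proof.* For (10) we may assume $y\ge1$. Apply (1) for $U'$ to the indicator of $[-y,y]$, smoothed on a scale $\varepsilon$. Each zero mode contributes $\frac2ne^{ny/2}+O(1+\varepsilon e^{ny/2})$. By the heat kernel bound, there are $O(V(1+R)^{n+1})$ eigenvalues with $|k_j|\le R$. The other eigenvalues and the smooth term thus contribute $O(Vye^{(n/2-\alpha')y}+Vy\varepsilon^{-n-1})$, where $\alpha'>0$ comes from the gap.

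For the trivial representation all geometric terms are positive. Comparing the formula at $y\pm2\varepsilon$ then bounds the terms with $|\ell_\gamma-y|\le\varepsilon$ by the same errors. Taking $\varepsilon$ to be a small negative power of $e^y$ proves (10).

Now $\operatorname{tr}\chi(A^2)=\operatorname{tr}\operatorname{Sym}^2\chi(A)-\operatorname{tr}\wedge^2\chi(A)$, and the dimensions of the invariants of these two representations differ by $\nu$. Also $D_A/D_{A^2}=e^{-n\ell_A/2}(1+O(e^{-\ell_A}))$. Partial summation gives (11) for $y\ge0$. For $y<0$ the sum is empty and the error term dominates. ∎

By (10), there are $O(Ve^{ny})$ classes of length at most $y$, and

$$\sum_{0<\ell_A\le y}\ell_A^0e^{-n\ell_A}=O(V(1+y)). \tag{12}$$

### B. Distribution of the second loop

Put $\rho=2e^{(1+c)T/2}$, and for functions of $(u,v)$ put $\|f\|_\rho=\sup|f|+\rho\operatorname{Lip}f$. We write $x\preceq y$ for $|x|\le CT^Ce^{C_ncT}y$, where $C_n$ depends only on $n$. Throughout, $T$ is large.

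Suppose that $e^t\le4\rho$, that $|u|,|v|\le2\rho$, and that $r\asymp e^t/\rho^2$. Since $t$ is bounded below, $\|(\Lambda\pm1)^{-1}\|=O(e^{-t})$. So (9) and the Lorentz matrices give

$$|\xi|,|\eta|=O(1),\qquad\|B\|=O(1/r),\qquad d(o,Bo)\le2\log\rho-t+O(1). \tag{13}$$

**Lemma 4.** Let $e^t\le4\rho$. Let $f(u,v)$ be Lipschitz, supported in $|u|,|v|\le2\rho$, and invariant under simultaneous rotations. Let $Q$ be a unitary matrix commuting with $U'(A_0)$. Then

$$\sum_B\operatorname{tr}[QU'(B)]f(u,v)=\frac{2c_n\ell_A^0}{VD_{A^2}}\operatorname{tr}[Q\Pi]\int f\,du\,dv+O\big(\ell_A^0e^{-nt}\rho^{2n-\delta_1}\|f\|_\rho\big),$$

where $B$ runs over $\Gamma\setminus\langle A_0\rangle$ modulo conjugation by $A_0$.

*Proof.* Choose $\kappa\in C_c^\infty(-1,1)$ with $\int\kappa=1$. By Lemma 1(d), the sum equals

$$\int_0^{2\ell_A^0}ds\sum_{B\in\Gamma\setminus\langle A_0\rangle}\operatorname{tr}[QU'(B)]\,f(u,v)\,\kappa\big(\log(r\rho^2e^{-t})-s\big).$$

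Conjugating $\Gamma$ by a dilation removes $s$. We are left with the function $\Phi(B)=f(u,v)\kappa(\log(r\rho^2e^{-t}))$, extended by zero to elements fixing $\infty$. On its support (13) holds.

For $B$ in the support, passing to $hBh'$ changes the matrix entries by $O(\varepsilon/r)$. It therefore changes $\log r$, $\xi$ and $\eta$ by $O(\varepsilon)$, and changes $u,v$ by $O(\varepsilon\rho)$. If only $hBh'$ is in the support, reverse the roles. So Lemma 2 applies with $M=O(\|f\|_\rho)$ and $e^R\asymp\rho^2e^{-t}\ge\rho/4$. By Lemma 1(c), $\int\Phi\,dB=c_nD_{A^2}^{-1}\int f$. Integrating over $s$ gives the claim. ∎

Consider the noncommuting classes with $\ell_A\le\ell_B$ and $|u|,|v|\le\rho$. They have $e^t\le4\rho$ by Lemma 1(b). Apply Lemma 4 to a bump function and sum using (12). This shows that

$$\text{the number of these classes is }O(VT\rho^{2n}). \tag{14}$$

**Lemma 5.** Among the classes with $A,B\ne1$ and $\ell,\ell'\in[T,(1+c)T]$, those for which $A$ and $B$ commute, or $AB$ or $AB^{-1}$ is not primitive, number $\preceq Ve^{nT/2}$.

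*Proof.* A commuting pair is $(P^a,P^b)$ with $P$ primitive and $a,b=O(T)$. Since $2\ell_P\le|\ell-\ell'|\le cT$, there are $\preceq V$ such classes.

For the others, use the symmetries $B\to B^{-1}$ and $A\leftrightarrow B$ to assume that $\gamma=AB$ is not primitive and $\ell_A\le\ell_B$. There are $\preceq Ve^{nT/2}$ possible classes $[\gamma]$. Fix a representative $\gamma$. It suffices to show that it arises from $\preceq1$ classes of pairs.

By Lemma 1(d) and (13), some point $x$ on the axis of $A$ satisfies

$$d(x,Ax)+d(x,Bx)\le2\log\rho+O(1)\le\ell_\gamma+cT+O(1).$$

By the triangle inequality, $\gamma$ moves each of $x$ and $Ax$ by at most this amount. A point at distance $z$ from the axis of $\gamma$ is moved by a distance $d$ with $\sinh(d/2)\ge\cosh z\,\sinh(\ell_\gamma/2)$. So $x$ and $Ax$ lie within $cT/2+O(1)$ of that axis.

After conjugating the pair by a power of $\gamma$, both points lie in a fixed tube of length $O(T)$. This tube is covered by $\preceq1$ unit balls. Only $O(1)$ elements of $\Gamma$ take a point of one given unit ball into another. This leaves $\preceq1$ choices of $A$, and $B=A^{-1}\gamma$. ∎

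### C. Proof of Theorem 1

*Reduction to a sum over $B$.* By Lemma 5, we may discard commuting pairs and replace primitive lengths by lengths. The error is $\preceq Ve^{-nT/2}\|F\|$.

The exchange $A\leftrightarrow B$ preserves $\ell$, $\ell'$ and $\operatorname{tr}\chi(AB)$, and conjugates $\operatorname{tr}\chi(AB^{-1})$. We may therefore impose $\ell_A\le\ell_B$, counting ties with weight $\frac12$, if we replace the product of characters by

$$\operatorname{tr}\chi(AB)\Big[\overline{\operatorname{tr}\chi(AB^{-1})}+\operatorname{tr}\chi(AB^{-1})\Big]=\operatorname{tr}[Q_AU(B)].$$

Here $Q_A=(\chi(A^2)\otimes1)\,U(A^{-1})$, where the first factor acts on both summands of $U$. The two summands have invariant subspaces of dimensions $\nu^2$ and $1$. By Schur's lemma, each invariant unit vector has partial trace $1/N$ times the identity. Hence

$$\operatorname{tr}[Q_A\Pi]=\frac{1+\nu^2}{N}\operatorname{tr}\chi(A^2). \tag{15}$$

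Set $\tilde F(\ell,\ell')=\ell\ell'F(\ell,\ell')$ and

$$f(u,v)=\frac{\tilde F(2\log|u|,\,2\log|v|)}{|u|^n|v|^n},\qquad\text{so that}\quad\|f\|_\rho\preceq\rho^{-2n}\|F\|.$$

We have $D_\gamma=e^{n\ell_\gamma/2}(1+O(e^{-\ell_\gamma}))$. By Lemma 1(a), the weight $\tilde F/(D_{AB}D_{AB^{-1}})$ differs from $f(u,v)$ by $\preceq\rho^{-2n-2}\|F\|$. Both vanish unless $|u|,|v|\le\rho$. By (14), replacing one by the other costs $\preceq V\rho^{-2}\|F\|$.

*The ordering of the loops.* Only $A$ with $e^t\le4\rho$ occur. Put $\sigma=\rho^{1-\delta_1/2}$. Let $\psi$ be the function of $|u-v|$ that equals $0$ below $e^t-\sigma$, equals $1$ above $e^t+\sigma$, and is linear in between.

Outside the shell $\big||u-v|-e^t\big|\le\sigma$, the function $\psi$ agrees with the indicator of $\ell_A\le\ell_B$, by Lemma 1(b). There it also agrees with the indicator of $e^t\le|u-v|$. The part of the shell in $|u|,|v|\le\rho$ has a rotation-invariant Lipschitz majorant $f_1$, supported in $|u|,|v|\le2\rho$, with

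$$\|f_1\|_\rho=O(\rho/\sigma),\qquad\int f_1=O(\sigma\rho^{2n-1}).$$

Apply Lemma 4 to $f\psi$ with the representation $U$, and to $f_1$ with the trivial representation. Using (15), the sum over $B$ for fixed $A$ is

$$\frac{2c_n(1+\nu^2)}{NV}\,\frac{\ell_A^0\operatorname{tr}\chi(A^2)}{D_{A^2}}\int_{|u-v|\ge e^t}f\,du\,dv,$$

with an error $\preceq\ell_A^0e^{-nt}\rho^{-\delta_1/2}\|F\|$.

*The sum over $A$.* By (12), these errors add up to $\preceq V\rho^{-\delta_1/2}\|F\|$. The main terms add up to

$$\frac{2c_n(1+\nu^2)}{NV}\int f(u,v)\,S(\log|u-v|)\,du\,dv .$$

Insert (11). Since $|u-v|^{-\delta_2}$ is locally integrable, the remainder contributes $\preceq\rho^{-\delta_2}\|F\|$. In polar coordinates $u=e^{\ell/2}\omega$ and $v=e^{\ell'/2}\omega'$, with probability measures $d\omega,d\omega'$,

$$f\,du\,dv=\tfrac14|S^{n-1}|^2\,\tilde F\,d\ell\,d\ell'\,d\omega\,d\omega'.$$

Since $\frac12(1+\nu^2)\nu=\nu$, we obtain the main term of (3) with $C_\chi=\frac12(1+\nu^2)C'$.

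Every error is $\preceq V\rho^{-\delta_3}\|F\|$, with $\delta_3>0$ independent of $c$. Choosing $c$ small completes the proof. ∎

## IV. Spectral form of the interference

Write $W(\ell,\ell')=\ell'/2+w(\ell-\ell')$, where $w(\Delta)=\langle\log|e^{\Delta/2}\omega-\omega'|\rangle$. The function $w$ is locally integrable. It is $O(e^{\Delta/2})$ at $-\infty$ and $O(\Delta)$ at $+\infty$.

**Lemma 6.** Away from $k=0$, the Fourier transform of the tempered distribution $w$ is the function

$$\hat w(k)=-\frac{\Gamma(n/2)^2}{2}\left|\frac{\Gamma(ik)}{\Gamma(n/2+ik)}\right|^2.$$

Equivalently,

$$\frac{\beta}{NV}\,\hat w(k)=-\frac{2}{T_H(k)}. \tag{16}$$

*Proof.* Let $e\in\mathbb R^n$ be a unit vector. For $-n<a<2\operatorname{Re}s<0$, the Riesz composition formula [8] is

$$\int_{\mathbb R^n}|z|^{-n-2s}|z-e|^a\,dz=\pi^{n/2}\frac{\Gamma(-s)\,\Gamma(\frac{n+a}2)\,\Gamma(s-\frac a2)}{\Gamma(\frac n2+s)\,\Gamma(-\frac a2)\,\Gamma(\frac{n+a}2-s)}.$$

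The left side equals

$$\int|z|^{-n-2s}\big(|z-e|^a-1_{|z|<1}\big)dz-\frac{|S^{n-1}|}{2s}.$$

This expression continues to $0<\operatorname{Re}s<\frac12$, where it equals $\int|z|^{-n-2s}(|z-e|^a-1)\,dz$. Divide by $a$ and let $a\uparrow0$. Dominated convergence and $1/\Gamma(-a/2)\sim-a/2$ give

$$\int w(\Delta)e^{-s\Delta}d\Delta=\frac2{|S^{n-1}|}\int\frac{\log|z-e|}{|z|^{n+2s}}\,dz=-\frac{\Gamma(n/2)^2}2\,\frac{\Gamma(s)\Gamma(-s)}{\Gamma(\frac n2+s)\Gamma(\frac n2-s)}.$$

Let $\operatorname{Re}s\downarrow0$. Then $we^{-\Delta\operatorname{Re}s}\to w$ as tempered distributions, which proves the first formula. Equation (16) follows from (2) and $|S^{n-1}|\Gamma(n/2)=2\pi^{n/2}$. ∎

*Proof of Theorem 2.* The diagonal sum is

$$T_HK_1=\sum_{[A]\neq1}\big(\ell_A^0/D_A\big)^2\operatorname{tr}U(A)\,\phi(\ell_A)^2 .$$

Nonprimitive classes contribute $\preceq Ve^{-nT/2}$. For the others, $\ell_A^0/D_A=\ell_Ae^{-n\ell_A/2}(1+O(e^{-T}))$. Partial summation with (10), where $\operatorname{tr}\Pi=1+\nu^2$, gives the formula for $K_1$, after decreasing $c$ and $\delta$ if necessary.

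For $K_2$, apply Theorem 1 to $F=\phi(\ell)\phi(\ell')e^{ik(\ell-\ell')}$, which has $\|F\|=O(k)$. Since $T_H\asymp Vk^n$, the error in (3) gives the last error in (4).

Put $b(\ell)=\ell\phi(\ell)$. Then $\int b^2\asymp T^2$, and for every $M$,

$$|\hat b(q)|=O\big(TL^{1/2}(1+L|q|)^{-M}\big).$$

For the terms $\nu\ell'/2$ and $C_\chi$, the double integral factorizes. Its size is $O((T+V)T^2L(kL)^{-M})$. Since $L\ge(T+V)^\epsilon$, this is $O(T^2k^{-n}(kL)^{-2})$ for large $M$.

The term containing $w$ is $\nu$ times

$$\frac1{2\pi}\big\langle\hat w,\;|\hat b(k-\cdot)|^2\big\rangle .$$

Insert a smooth cutoff supported in $|q-k|\le k/2$ and equal to one on $|q-k|\le k/4$. The complementary part is bounded by a fixed Schwartz seminorm of its test function. It is therefore $O(T^2(kL)^{-M})$ for every $M$.

On the support of the cutoff, Stirling's formula gives $|\hat w|\asymp k^{-n}$ and $\hat w''=O(k^{-n-2})$. Expand $\hat w$ about $k$. The linear term drops out because $|\hat b|^2$ is even, and the quadratic remainder is controlled by $\int(b')^2=O(L^{-2})\int b^2$. The result is

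$$\hat w(k)\int b^2\,d\ell\;\big[1+O((kL)^{-2})\big].$$

Now (16) gives (4).

Finally, if $T=\tau T_H\asymp Vk^n\to\infty$ and $L=\sqrt T$, the hypotheses hold with $\epsilon=\frac14$. All errors tend to zero, and (5) follows. ∎

## V. Summary

We have counted the 8–0 pairs and summed their interference. The number of ways to choose the shorter loop is governed by $\log|u-v|$, and the Fourier transform of this logarithm gives $-2/T_H(k)$. No relative phase between the partners is needed, in contrast with the phase $\pi$ used in [1]. For $\chi=1$ all amplitudes are positive, and the minus sign comes from the depletion of nearly equal lengths.

That mechanism is due to Sieber and Richter [2]. Braun, Heusler, Müller and Haake [9] related it, on hyperbolic surfaces, to the closed geodesics that the loops follow. The semiclassical derivation was extended to general hyperbolic systems and more dimensions [10], and to all orders in $\tau$ [11]; see the review [12]. The role of the indicator $\nu$ appears in [13]. These works take the limit $\hbar\to0$, keep close encounters, and use ergodic estimates without error bounds.

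On the rigorous side, Huynh and Kunze [14], Huynh [4], and Egidi and Knieper [15] construct partners and estimate their action differences. They do not evaluate the sum. Theorems 1 and 2 evaluate it with error bounds in every dimension, and show that the coefficient is exact at finite energy.

Two related ideas should be credited. Counting pairs of pants by equidistribution is used by Bowen and by Kahn and Wright [16]. In two-dimensional gravity, the volume of the moduli space of a crosscap with two boundaries is computed by ordering two curves by length, and it is also logarithmic [17]. That is an integral over metrics, whereas (3) is a sum on one manifold.

The theorems concern the sum over diagonal and 8–0 pairs, with a pair of geodesics counted once for each reconnection that relates them. They do not control the other pairs in the form factor, and so do not prove random matrix statistics for the spectrum. Indeed, they also hold on arithmetic surfaces, where degenerate lengths give further large contributions [18]. Variable curvature and higher orders in $\tau$ are not treated here.
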